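\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Superexponentially many sign changing solutions]{Superexponentially many sign changing solutions of nonlinear elliptic equations in expanding domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Dirichlet problem for $-\Delta u+u=f(u)$ in $RD$, where $D$ is an arbitrary bounded Lipschitz domain in $\R^N$, $N\geq2$, and $R$ is large. The function $f$ is superlinear and subcritical, has nondegenerate bumps of both signs, and need not be odd. We prove that there are at least $\exp(cR^2/\log^2R)$ sign changing solutions, which are uniformly bounded and uniformly separated from each other. In the plane the number of such solutions is at most $\exp(CR^2)$, so the estimate is optimal up to the logarithm.
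\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega$ be a bounded open subset of $\R^N$, $N\geq2$. We ask how many solutions of bounded amplitude the problem
\begin{equation}\label{eq:P}
-\Delta u+u=f(u),\qquad u\in H_0^1(\Omega),
\end{equation}
has when $\Omega$ is large. Functions in $H^1_0(\Omega)$ are extended by zero. Put $p_S:=(N+2)/(N-2)$, with $p_S:=\infty$ for $N=2$. Our hypotheses are the following.
\begin{enumerate}
\item[(H1)] $f\in C^1(\R)\cap C^2(\R\setminus\{0\})$, and for some $1<p_1\leq p_2<p_S$,
\[
|f^{(k)}(u)|\leq C(|u|^{p_1-k}+|u|^{p_2-k}),\qquad k=0,1,2,\quad u\neq0.
\]
\item[(H2)] $f(u)$ has the sign of $u$.
\item[(H3)] The equation $-\Delta u+u=f(u)$ has radial solutions $U^+>0>U^-$ in $H^1(\R^N)$, and the kernel of $-\Delta+1-f'(U^\pm)$ in $H^1(\R^N)$ is spanned by the partial derivatives of $U^\pm$.
\end{enumerate}
By Kwong's work \cite{K}, they hold if $f(u)=au^p$ for $u\ge0$ and $f(u)=-b|u|^q$ for $u\le0$, with any $a,b>0$ and $p,q\in(1,p_S)$. Of the domain we only require that, for some fixed $\vartheta>0$,
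\begin{equation}\label{eq:thick}
|B_1(z)\setminus\Omega|\geq\vartheta\qquad\text{for all }z\in\partial\Omega.
\end{equation}
One value of $\vartheta$ serves for all convex domains. Likewise, one value serves for all the dilates $RD$, $R\geq1$, of a bounded Lipschitz domain $D$.

\begin{theorem}\label{thm:main}
Assume \emph{(H1)--(H3)} and let $\vartheta>0$. There are $c,M,\delta,R_0>0$ with the following property. If $\Omega$ satisfies \eqref{eq:thick} and contains a ball of radius $R\geq R_0$, then \eqref{eq:P} has at least
\[
\exp\Bigl(c\,\frac{R^2}{\log^2R}\Bigr)
\]
sign changing solutions. They satisfy $|u|\leq M$, and any two of them differ by at least $\delta$ in $L^\infty(\R^N)$, even if one is composed with an isometry. Each has the form
\begin{equation}\label{eq:form}
u=\sum_{i=1}^nU^{\sigma_i}(\cdot-x_i)+o(1)\quad\text{in }H^1(\R^N),\qquad\sigma_i\in\{+,-\},
\end{equation}
where $\min_{i\ne j}|x_i-x_j|\to\infty$ as $R\to\infty$.
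\end{theorem}

Let $\mathcal N_{M,\delta}(\Omega)$ be the largest cardinality of a set of solutions of \eqref{eq:P} with $|u|\leq M$ and with mutual distances at least $\delta$ in $L^\infty$. In the plane we determine its order of growth up to a logarithm in the exponent.

\begin{theorem}\label{thm:plane}
Assume \emph{(H1)--(H3)} and let $D\subset\R^2$ be a bounded Lipschitz domain. For every large $M$ and small $\delta>0$ there are $c,C>0$ such that
\[
c\,\frac{R^2}{\log^2R}\leq\log\mathcal N_{M,\delta}(RD)\leq CR^2\qquad\text{for all large }R.
\]
\end{theorem}

After rescaling, these are statements about the singularly perturbed equation $-R^{-2}\Delta u+u=f(u)$ in the fixed domain $D$.

For odd $f$ with the Ambrosetti--Rabinowitz condition there are infinitely many solutions \cite{AR}, but that result does not count the solutions below a fixed amplitude. Neither do the statements on infinitely many solutions without oddness announced in \cite{LL,MP}, which we do not use. For general $f$, Bartsch and Weth \cite{BW} found three sign changing solutions in large domains, and Bartsch, Clapp and Weth \cite{BCW} obtained further ones from the topology of configuration spaces. D'Aprile and Pistoia constructed nodal solutions with a small number of peaks in general domains \cite{DP1}, and alternating peaks near the boundary under geometric assumptions \cite{DP2}. Ackermann, Clapp and Pacella \cite{ACP} placed any fixed number of alternating bumps along an expanding tube. They thereby obtained special convex domains with arbitrarily many solutions, without assuming oddness. Their paper is our starting point. For the Neumann problem, Lin, Ni and Wei \cite{LNW} found on the order of $(R/\log R)^N$ positive solutions.

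Theorem~\ref{thm:main} shows that size alone forces a number of solutions which is more than exponential in $R$. This happens for a homogeneous equation and in domains as simple as a ball, and the bound appears to be new even for $f(u)=|u|^{p-1}u$. By contrast, the positive solution of the Lane--Emden problem in a convex planar domain is unique \cite{BCDT,CLPZZ}. For $N\geq3$ the upper bound corresponding to Theorem~\ref{thm:plane} is $CR^N$, and we do not know whether the exponent $N$ is attained.

Distant bumps of equal sign attract each other and bumps of opposite sign repel. Hence a chain of positive bumps acts as a cable, and an alternating chain as a strut. Musso, Pacard and Wei \cite{MPW} used this to build entire solutions from two concentric polygons joined by spokes. Ao, Musso, Pacard and Wei \cite{AMPW} treated general balanced planar networks, with small subnetworks at the vertices. We borrow from \cite{MPW} the idea of such a wheel, which needs no support from the boundary, and add three things.

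First, we insert into the spokes small rhombi, called diamonds, whose positions do not affect the balance. This provides the choices. Second, we let the number of spokes grow like $R/\log R$, so that the wheel fills a disc. Its Hessian is then large and indefinite, but a sign pattern in each Fourier mode shows that it is invertible, modulo symmetries, with polynomial bounds. Third, we use that the Dirichlet condition raises the energy, as it does at the ends of the tubes in \cite{ACP}. A local linking argument then fixes the position of the wheel without any information on the shape of $\partial\Omega$.

Section~\ref{sec:prel} contains the construction of the wheels. Section~\ref{sec:energy} is devoted to the energy estimates, and Section~\ref{sec:proof} to the reduction and the proof of the theorems.

\section{Preliminaries}\label{sec:prel}

\subsection{The limit problem}

We write $\langle u,v\rangle:=\int(\nabla u\cdot\nabla v+uv)$ and $\|\cdot\|$ for the scalar product and norm of $H^1(\R^N)$, and $|\cdot|_{q,S}$ for the norm of $L^q(S)$. Let
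\[
J(u):=\tfrac12\|u\|^2-\int F(u),\qquad F(u):=\int_0^uf,\qquad\nu:=\tfrac12\min\{p_1-1,1\}.
\]
By (H1), $f(0)=f'(0)=0$ and, for $a,b$ in a bounded set,
\begin{equation}\label{eq:f}
|f'(a)-f'(b)|\leq C|a-b|^\nu,\qquad|f'(a)-f'(b)|\,|b|\leq C|a-b|.
\end{equation}
To see this, distinguish whether or not $|a-b|\geq|b|/2$. The usual asymptotics for the radial equation show that $U=U^\pm$ lies in $H^3(\R^N)$, that $U'(r)/U(r)\to-1$ as $r\to\infty$, and that
\begin{equation}\label{eq:decay}
c(1+|y|)^{-N}e^{-|y|}\leq|U(y)|\leq Ce^{-|y|},\qquad|\nabla U|+|D^2U|\leq C|U|.
\end{equation}
Let $G=G(|y|)$ be the fundamental solution of $-\Delta+1$. For $r\geq1$ and $k\leq3$ we have $|G^{(k)}|\leq Ce^{-r}$, $-G'\geq cr^{-N}e^{-r}$ and $G''/|G'|=1+O(1/r)$. We define the \emph{charges}
\[
q_\pm:=\int f(U^\pm(y))e^{y_1}\,dy,\qquad q_+>0>q_-.
\]

\begin{lemma}\label{lem:inter}
For $\sigma,\sigma'\in\{+,-\}$, the function $x\mapsto\langle U^\sigma(\cdot-x),U^{\sigma'}\rangle-q_\sigma q_{\sigma'}G(|x|)$ and its gradient are $O(e^{-(1+\nu/3)|x|})$ as $|x|\to\infty$.
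\end{lemma}

\begin{proof}
The scalar product equals $(G*g)(x)$, where $g:=f(U^\sigma)*f(U^{\sigma'})$ is radial, $|g(y)|\leq Ce^{-(1+\nu)|y|}$ and $\int ge^{y_1}=q_\sigma q_{\sigma'}$. Let $h$ be $G$ or one of its first partial derivatives. The mean value property for $\Delta h=h$ gives
\[
\int_{|y|<|x|/2}h(x-y)g(y)\,dy=h(x)\int_{|y|<|x|/2}g(y)e^{y_1}\,dy.
\]
Extending either integral to $\R^N$ changes that side by $O(e^{-(1+\nu/3)|x|})$.
\end{proof}

The construction depends on a number $A\geq100$ and a large integer $K$. We set
\[
\ell:=A\log K.
\]
Constants $C$, and those in $O(\cdot)$, are independent of $A$, $K$ and $\Omega$. We write $a\lesssim b$, or $a=O^*(b)$, if $|a|\leq K^Cb$ for all $K\geq K_0(A)$. In particular $\ell\lesssim1$. For fixed $\kappa>0$, a quantity which is $O^*(e^{-\kappa\ell})$ lies below any prescribed negative power of $K$ once $A$ is large. This will be used finitely many times, and $A$ is then fixed.

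\subsection{Balanced wheels}

Consider a graph whose vertices $1,\dots,n$ carry signs $\sigma_i$. We call its edges \emph{links} and put $q_i:=q_{\sigma_i}$. The energy of a placement $X=(x_1,\dots,x_n)\in\R^{nN}$ is
\[
W(X):=-\sum_{\text{links }\{i,j\}}q_iq_jG(|x_i-x_j|).
\]
Define $r(t)$ by $|G'(r(t))|=e^{-t}$, and $t_0$ by $r(t_0)=\ell$. For $|t-t_0|\leq2\log K$,
\begin{equation}\label{eq:r}
r'(t)=1+O(1/\ell),\qquad r(t)=\ell+t-t_0+O(1).
\end{equation}
A link carries a force of size $e^{-t}$, its \emph{load}, when it has length $r(t+\log|q_iq_j|)$. It pulls its ends together if their signs agree, and pushes them apart otherwise.

A \emph{plain cell} consists of two positive ends linked to one negative vertex, placed midway. A \emph{diamond} consists of two positive ends and two negative vertices, which are linked to each other and to both ends. We place it as a rhombus with sides $r_1$, with distance $r_2$ between the negative vertices, and so with distance $h=(4r_1^2-r_2^2)^{1/2}$ between the ends. The negative vertices are in equilibrium, and the ends are pushed apart with force $e^{-t}$, if the loads of the links are $e^{-t}r_1/h$ and $e^{-t}r_2/h$ respectively. This means
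\[
r_1=r\bigl(t+\log|q_+q_-|+\log(h/r_1)\bigr),\qquad r_2=r\bigl(t+\log q_-^2+\log(h/r_2)\bigr).
\]
The right-hand sides map a square $|r_1-r(t)|,|r_2-r(t)|\leq C$ into itself with Lipschitz constant $O(1/\ell)$. So there is a smooth solution with $r_i=r(t)+O(1)$ and $r_i'=1+O(1/\ell)$. It follows that $h=\sqrt3\,r(t)+O(1)$ and $h'=\sqrt3+O(1/\ell)$.

A \emph{cable} is a straight chain of $\mu$ links between positive vertices. A \emph{strut} is a straight concatenation of $m_p$ plain cells and $m_d$ diamonds, in any order, and for it we set $\mu:=2m_p+\sqrt3\,m_d$. Cables and struts are called \emph{rods}. If all links of a cable, or all cells of a strut, carry the load $e^{-t}$, then every vertex except the two ends is in equilibrium. The length $L(t)$ of the rod does not depend on the order of the cells, and
\begin{equation}\label{eq:L}
L=\mu(r(t)+O(1)),\qquad L'=\mu(1+O(1/\ell)),\qquad\Lambda:=L/L'=r(t)+O(1).
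\end{equation}

Let $\alpha:=\pi/K$, $s:=\sin\alpha$ and $\mathbf n_k:=(\cos2k\alpha,\sin2k\alpha,0,\dots,0)$. A \emph{wheel} has $2K$ positive \emph{nodes} $a\mathbf n_k$ and $b\mathbf n_k$, where $0<a<b$ and $k\in\mathbb Z/K\mathbb Z$. They are joined by the following rods:
\begin{itemize}
\item from $b\mathbf n_k$ to $b\mathbf n_{k+1}$, a cable of $20$ links;
\item from $a\mathbf n_k$ to $a\mathbf n_{k+1}$, a strut of $5$ plain cells;
\item from $a\mathbf n_k$ to $b\mathbf n_k$, a \emph{spoke}, that is, a strut of $m_p$ plain cells and $m_d:=\lfloor K/4\rfloor$ diamonds whose first and last cells are plain.
\end{itemize}
The order of the cells may be chosen separately in each spoke. We call the totality of these choices a \emph{pattern}. All estimates below are uniform in the pattern.

Give the spokes the load $e^{-t}$ and the two rings the load $e^{-t}/(2s)$. Then the forces cancel at every node. Let $L_o(t)$, $L_i(t)$, $L_s(t)$ be the resulting lengths of the outer rods, the inner rods and the spokes. With $2sb=L_o$ and $2sa=L_i$, the pieces fit together precisely when
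\[
\mathcal C(t):=L_o(t)-L_i(t)-2sL_s(t)=0.
\]

\begin{lemma}\label{lem:close}
For large $K$ there are an integer $m_p\in[K/2,K]$ and a number $t$ with $|t-t_0|\leq1$ such that $\mathcal C(t)=0$ and $\mathcal C'(t)\geq5/A$.
\end{lemma}

\begin{proof}
By \eqref{eq:r} and \eqref{eq:L}, $L_o(t_0)-L_i(t_0)=10(\ell-\log K)+O(1)$. One additional plain cell changes $2sL_s$ by $O(\ell/K)$, so $m_p$ can be chosen with $\mathcal C(t_0)=O(\ell/K)$. The spokes then have $2s\mu=10(1-1/A)+O(1/\ell)$, which gives $K/2\leq m_p\leq K$. For $|t-t_0|\leq1$ we obtain
\[
\mathcal C'(t)=10-2s\mu+O(1/\ell)=\frac{10}A+O\Bigl(\frac1{A\log K}\Bigr)\geq\frac5A.
\]
Hence $\mathcal C$ has a zero in this interval.
\end{proof}

We fix these $m_p$ and $t$. For a given pattern, let $\cZ\subset\R^{nN}$ be the set of placements obtained from the wheel by rotating each diamond about its axis and then applying a rigid motion. It is a closed submanifold of dimension $3N-3+(N-2)Km_d$. It consists of critical points of $W$, and $W$ is constant on it. We have $n\leq CK^2$ and $b+2\ell\le4K\ell$. Moreover, on $\cZ$,
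\begin{equation}\label{eq:sep}
\begin{aligned}
\ell-\log K-C\leq|x_i-x_j|&\leq\ell+C&&\text{if $\{i,j\}$ is a link},\\
|x_i-x_j|&\geq\tfrac54\ell&&\text{for all other }i\neq j.
\end{aligned}
\end{equation}
Indeed, the axes of different spokes are at least $9\ell$ apart, and a spoke stays within $\ell/2+O(1)$ of its axis. Unlinked vertices of one spoke, or of one ring, are at least $1.7\ell$ apart. Finally, the spokes end in plain cells and meet the rings at angles $\pi/2\pm\alpha$, so an unlinked pair from a spoke and a ring is at least $1.3\ell$ apart.

\subsection{Nondegeneracy of the wheels}

We call a quadratic form \emph{tame} if each of its nonzero eigenvalues $\lambda$ satisfies $e^{-\ell}\lesssim|\lambda|\lesssim e^{-\ell}$.

\begin{proposition}\label{prop:nondeg}
For $Y\in\cZ$ the form $D^2W(Y)$ is tame, and its kernel is $T_Y\cZ$.
\end{proposition}

\begin{proof}
Suppose that a form has norm $O^*(e^{-\ell})$, and that its restriction to some of the variables is nondegenerate and tame. Completing the square splits it into this restriction and its Schur complement, by a linear change of variables which, together with its inverse, has norm $O^*(1)$. So those variables can be eliminated without affecting tameness or nullity.

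\emph{Step 1: reduction to the nodes.} Suppose that an energy depends only on the distance $L(t)$ between two points, and has derivative $\pm e^{-t}$ with respect to this distance. Its Hessian is
\begin{equation}\label{eq:spring}
\pm\frac{e^{-t}}L\bigl(|\xi_\perp|^2-\Lambda\xi_\parallel^2\bigr),\qquad\Lambda=L/L',
\end{equation}
where $\xi_\parallel$ and $\xi_\perp$ are the axial and transversal parts of the relative displacement. This applies to each link.

Fix the ends of a diamond. Take the first coordinate along its axis and the second along its short diagonal, and displace the negative vertices by $m\pm z$. Summing \eqref{eq:spring} over the five links gives $e^{-t}/h$ times
\[
\ell(3m_1^2+m_2^2+3z_1^2-3z_2^2)+O(m_1^2+m_2^2+z_1^2+z_2^2)-4\sum_{k\geq3}m_k^2.
\]
The variables $z_k$, $k\geq3$, rotate the diamond. They lie in the kernel of $D^2W(Y)$ and we discard them. The other ones can be eliminated. When the ends move, the balanced rhombus can be continued smoothly with $z_k=0$ for $k\geq3$, and the Schur complement is the Hessian of its energy. This is \eqref{eq:spring} with $L=h$ and the minus sign.

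In each coordinate direction adapted to it, a rod is now a series of springs whose constants have one sign and moduli between $K^{-C}e^{-\ell}$ and $K^Ce^{-\ell}$. With the ends fixed this form is definite and tame, so the interior vertices can be eliminated. The reciprocals of the constants add up, and so the whole rod again contributes \eqref{eq:spring}. The sign is plus for a cable and minus for a strut. It remains to prove that the resulting form in the $2K$ nodes is tame and has nullity $3N-3$.

We divide this form by $e^{-t}$ and decompose it into the Fourier modes $e^{2\mathrm ik\theta}$, where $\theta=j\alpha$ and $j\in\mathbb Z/K\mathbb Z$. Put $\gamma:=\sin^2\theta/s^2$, and note that $\gamma\geq2$ unless $j=0,\pm1$. The indices $o$, $i$, $s$ refer to the outer ring, the inner ring and the spokes.

\emph{Step 2: displacements normal to the plane.} Each of the $N-2$ normal directions contributes
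\begin{equation}\label{eq:normal}
\frac\gamma b|z_o|^2-\frac\gamma a|z_i|^2-\frac{|z_o-z_i|^2}{b-a},
\end{equation}
which has determinant $\gamma(1-\gamma)/(ab)$. For $j\neq0,\pm1$ the inverse is therefore $O^*(1)$. For $j=0,\pm1$ the rank is one, and the nonzero eigenvalue has modulus at least $1/(b-a)$. This accounts for nullity $3(N-2)$.

\emph{Step 3: displacements in the plane.} Let the radial and angular displacements of the $k$-th node of a ring be $\rho_k=\rho e^{2\mathrm ik\theta}$ and $\tau_k=-\mathrm i\tau e^{2\mathrm ik\theta}$. For the rod from node $k$ to node $k+1$,
\begin{align*}
\xi_\parallel&=(\rho_{k+1}+\rho_k)\sin\alpha+(\tau_{k+1}-\tau_k)\cos\alpha,\\
\xi_\perp&=(\rho_{k+1}-\rho_k)\cos\alpha-(\tau_{k+1}+\tau_k)\sin\alpha.
\end{align*}
Up to factors of modulus one, these are the components of $2s\mathsf Mv$, where
\[
v=\binom\rho\tau,\qquad\mathsf M=\begin{pmatrix}x&y\\y&x\end{pmatrix},\qquad x=\cos\theta,\quad y=\cot\alpha\sin\theta.
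\]
Note that $\det\mathsf M=1-\gamma$. With $\mathsf D_*:=\diag(-\Lambda_*,1)$ and $\mathsf D[v]:=\bar v\cdot\mathsf Dv$, the form is
\begin{equation}\label{eq:inplane}
\frac1b\mathsf D_o[\mathsf Mv_o]-\frac1a\mathsf D_i[\mathsf Mv_i]-\frac1{b-a}\mathsf D_s[v_o-v_i].
\end{equation}

Let $j\neq\pm1$, so that $|\det\mathsf M|\geq1$. In the unknowns $\zeta_o:=b^{-1}\mathsf D_o\mathsf Mv_o$ and $\zeta_i:=a^{-1}\mathsf D_i\mathsf Mv_i$, the linear system associated with \eqref{eq:inplane}, with right-hand side $(g_o,g_i)$, is equivalent to
\[
\mathsf M(\zeta_o-\zeta_i)=g_o+g_i,\qquad
b\mathsf D_o^{-1}\zeta_o-a\mathsf D_i^{-1}\zeta_i=(b-a)\mathsf M\mathsf D_s^{-1}(\mathsf M\zeta_o-g_o).
\]
Eliminating $\zeta_i$ gives $\mathsf S\zeta_o=O^*(|g_o|+|g_i|)$, where
\[
\mathsf S:=\diag(-\beta',1)-\mathsf M\diag(-\beta,1)\mathsf M,\qquad
\beta:=\frac{L_s'}{L_s},\quad\beta':=\frac{L_o'-L_i'}{2sL_s}.
\]
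By Lemma~\ref{lem:close}, $\beta'-\beta=\mathcal C'/(2sL_s)\geq1/K$ for large $K$. The matrix $\mathsf S$ is real and symmetric, and its diagonal entries satisfy
\[
\mathsf S_{11}=-\beta'+\beta x^2-y^2\leq-1/K,\qquad\mathsf S_{22}=1-x^2+\beta y^2\geq\sin^2\theta.
\]
For $j\neq0$ this gives $\det\mathsf S\leq-s^2/K$, so \eqref{eq:inplane} has an inverse of norm $O^*(1)$. For $j=0$ we have $\mathsf M=I$, and the radial and angular parts decouple. The radial part has an inverse of norm $O^*(1)$ by the bound on $\mathsf S_{11}$. The angular part is \eqref{eq:normal} with $\gamma=1$, and has nullity one.

For $j=1$ we have $x=y=\cos\alpha$. The translation $v_o=v_i=(1,-1)$ lies in the kernel. On the quotient, \eqref{eq:inplane} is a diagonal form in $\rho_o+\tau_o$, $\rho_i+\tau_i$, $\rho_o-\rho_i$ and $\tau_o-\tau_i$, restricted to the hyperplane where the first variable is the sum of the other three. Its coefficients are
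\[
k_1=\frac{x^2(1-\Lambda_o)}b,\quad k_2=\frac{x^2(\Lambda_i-1)}a,\quad k_3=\frac{\Lambda_s}{b-a},\quad k_4=-\frac1{b-a}.
\]
In terms of the last three variables its determinant is $k_1k_2k_3k_4\sum_m1/k_m$. Since $b/a=2+O(1/\ell)$, we have $\sum_m1/k_m=-(b-a)(1+O(1/\ell))$. So the inverse on the quotient is $O^*(1)$. The mode $j=-1$ is the complex conjugate of this one.

The total nullity is $3(N-2)+3$, as required.
\end{proof}

\section{Expansion of the energy and of its gradient}\label{sec:energy}

Fix a pattern and put $\eps:=e^{-\ell/2}$. Let $d(X):=\min_i\dist(x_i,\R^N\setminus\Omega)$ and
\[
\cU:=\{X\in\R^{nN}\mid d(X)>\ell/2,\ |x_i-x_j|>\ell-2\log K\text{ for }i\neq j\}.
\]
Let $P$ be the orthogonal projection of $H^1(\R^N)$ onto $H_0^1(\Omega)$, and $Q:=I-P$. For $X\in\cU$ we define
\begin{gather*}
U_i:=U^{\sigma_i}(\cdot-x_i),\qquad Z_{ik}:=\partial U_i/\partial x_{i,k},\qquad\overline U:=\sum_iU_i,\\
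V:=P\overline U,\qquad\phi:=Q\overline U,\qquad z_i:=V-U_i=\sum_{j\neq i}U_j-\phi.
\end{gather*}
We denote by $\Sigma_i$ the set of points of $\R^N$ to which $x_i$ is a nearest point of $X$.

\begin{lemma}\label{lem:est}
For $X\in\cU$ and $2\leq q\leq\infty$,
\begin{align}
\|\phi\|+\|QZ_{ik}\|&\lesssim e^{-d(X)}\leq\eps,\label{eq:e1}\\
|z_i|_{q,\Sigma_i}+|U_i|_{q,\R^N\setminus\Sigma_i}&\lesssim\eps,\label{eq:e2}\\
\int|U_i|\Bigl(|\phi|+\sum_{j\neq i}|U_j|\Bigr)&\lesssim\eps^2,\label{eq:e3}\\
\bigl|(|U_i|+|z_i|)^\nu z_i\bigr|_{2,\Sigma_i}&\lesssim\eps^{1+\nu/2}.\label{eq:e4}
\end{align}
In \eqref{eq:e1}, $d(X)$ is to be replaced by $\ell$ if it is larger than $\ell$.
\end{lemma}

\begin{proof}
Let $d:=\min\{d(X),\ell\}$, and let $\chi_i$ be a cut-off function supported in $B_d(x_i)$ and equal to $1$ on $B_{d-1}(x_i)$. Then $QU_i=Q((1-\chi_i)U_i)$, and likewise for $Z_{ik}$. So \eqref{eq:decay} gives \eqref{eq:e1}.

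The function $\phi$ solves $\Delta\phi=\phi$ in $\Omega$ and differs from $\sum_i(1-\chi_i)U_i$ by an element of $H_0^1(\Omega)$. By the weak maximum principle, $|\phi|\lesssim\eps$. Comparison with the positive radial solution of the same equation then yields
\begin{equation}\label{eq:phi}
|\phi(y)|\lesssim\eps^2e^{|y-x_i|}\qquad\text{in }B_{\ell/2}(x_i).
\end{equation}
Outside the interior of $\Sigma_j$ we have $|y-x_j|\geq\ell/2-\log K$, and \eqref{eq:e2} follows.

For the first term of \eqref{eq:e3}, use \eqref{eq:phi} in $B_{\ell/2}(x_i)$ and the Cauchy--Schwarz inequality outside this ball. For the other terms use $\int|U_iU_j|\leq Cr^Ne^{-r}$ with $r=|x_i-x_j|$. Finally, $|z_i|\lesssim\eps^{3/2}$ in $B_{\ell/4}(x_i)$, while $|U_i|+|z_i|\lesssim\eps^{1/2}$ in the rest of $\Sigma_i$. Together with \eqref{eq:e2} this proves \eqref{eq:e4}.
\end{proof}

In particular $|V|\leq C$, so that \eqref{eq:f} is applicable.

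\begin{proposition}\label{prop:exp}
For $X\in\cU$ and $v\in H_0^1(\Omega)$,
\begin{equation}\label{eq:grad}
J'(V)v=O^*(\eps^{1+\nu/2}\|v\|),\qquad J''(V)[PZ_{ik},v]=O^*(\eps\|v\|).
\end{equation}
Moreover, with $E:=\sum_iJ(U_i)$,
\begin{equation}\label{eq:exp}
J(V)=E-\sum_{i<j}\langle U_i,U_j\rangle+\tfrac12\|\phi\|^2+O^*(\eps^{2+\nu/2})\qquad\text{in }C^1(\cU).
\end{equation}
\end{proposition}

\begin{proof}
Write $Z=Z_{ik}$ and $g:=f(V)-\sum_jf(U_j)$, so that $J'(V)v=-\int gv$. On $\Sigma_i$,
\[
|g|\leq C(|U_i|+|z_i|)^\nu|z_i|+C\sum_{j\neq i}|U_j|^{1+\nu}.
\]
Hence $|g|_{2,\R^N}\lesssim\eps^{1+\nu/2}$. Next,
\[
J''(V)[PZ,v]=\int\bigl((f'(U_i)-f'(V))Z+f'(V)QZ\bigr)v.
\]
By \eqref{eq:f} and \eqref{eq:decay}, $|(f'(U_i)-f'(V))Z|$ is at most $C|z_i|$ on $\Sigma_i$ and at most $C|U_i|$ elsewhere. This proves \eqref{eq:grad}.

In the rest of the proof, $\approx$ means equality up to $O^*(\eps^{2+\nu/2})$. By Taylor's formula, \eqref{eq:e2} and \eqref{eq:e4},
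\[
\int_{\Sigma_i}F(V)\approx\int_{\Sigma_i}\bigl(F(U_i)+f(U_i)z_i\bigr).
\]
Since $|U_i|^\nu\lesssim\eps^\nu$ outside $\Sigma_i$, estimates \eqref{eq:e2} and \eqref{eq:e3} allow us to extend the last integral to $\R^N$. Now
\[
\sum_i\int f(U_i)z_i=2\sum_{i<j}\langle U_i,U_j\rangle-\|\phi\|^2,\qquad\|V\|^2=\|\overline U\|^2-\|\phi\|^2,
\]
and \eqref{eq:exp} follows in $C^0$.

For the derivative, \eqref{eq:e1}, \eqref{eq:e2} and the bound on $g$ give
\[
\frac{\partial J(V)}{\partial x_{i,k}}=-\int gPZ\approx-\int_{\Sigma_i}gZ.
\]
On $\Sigma_i$ we have $|g-f'(U_i)z_i|\lesssim\eps^\nu(|\phi|+\sum_{j\neq i}|U_j|)$, and outside $\Sigma_i$ we have $|f'(U_i)|\lesssim\eps^\nu$. So by \eqref{eq:e3},
\[
\frac{\partial J(V)}{\partial x_{i,k}}\approx-\int f'(U_i)Zz_i=-\sum_{j\neq i}\langle Z,U_j\rangle+\langle Z,\phi\rangle.
\]
This is the derivative of the main terms in \eqref{eq:exp}.
\end{proof}

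The term $\|\phi\|^2$ will keep the wheel away from the boundary. We have to check that bumps of opposite signs do not cancel in it. This is the only use of \eqref{eq:thick}.

\begin{lemma}\label{lem:wall}
If $X\in\cU$ and $d(X)\leq0.51\ell$, then $e^{-d(X)}\lesssim\|\phi\|$.
\end{lemma}

\begin{proof}
Choose $i$ and $z\in\partial\Omega$ with $|z-x_i|=d(X)$. The points of $X$ are at least $0.98\ell$ apart, and $0.98>0.55\sqrt3$. Hence at most one further point $x_j$ lies in $B_{0.55\ell}(z)$. The remaining bumps contribute $O^*(e^{-0.55\ell})$ to $\overline U$ and $\nabla\overline U$ on $B_1(z)$.

If there is no such $x_j$, or if $\sigma_j=\sigma_i$, then \eqref{eq:decay} gives $|\overline U|\geq m:=K^{-C}e^{-d(X)}$ on $B_1(z)$. Otherwise let $\mathbf e$ be the unit vector from $x_i$ to $x_j$. For $y\in B_1(z)$ we have $(y-x_i)\cdot\mathbf e\geq0.4\ell$ and $(y-x_j)\cdot\mathbf e\leq-0.4\ell$. Therefore $\partial_{\mathbf e}U_i$ and $\partial_{\mathbf e}U_j$ have the same sign there, and $|\partial_{\mathbf e}\overline U|\geq m$ on $B_1(z)$.

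In both cases the set $\{y\in B_1(z)\mid|\overline U(y)|\leq cm\}$ has measure at most $\vartheta/2$, for some $c=c(N,\vartheta)>0$. Since $\phi=\overline U$ almost everywhere outside $\Omega$, the claim follows from \eqref{eq:thick}.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{Reduction to finite dimensions}

The reduction is of the usual Lyapunov--Schmidt type, but the number of bumps is unbounded, so we include the details. Let $H_X$ be the space of all $v\in H_0^1(\Omega)$ orthogonal to every $Z_{ik}$, or equivalently to every $PZ_{ik}$. The Gram matrix of the $PZ_{ik}$ differs by $O^*(\eps)$ from a diagonal matrix whose entries are $\|\partial_1U^\pm\|^2$. Let $L_X$ be the selfadjoint operator on $H_X$ which represents $J''(V)$.

\begin{lemma}\label{lem:inv}
For $X\in\cU$, the operator $L_X$ is invertible and $\|L_X^{-1}\|\lesssim1$.
\end{lemma}

\begin{proof}
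Call a quantity small if it is $O^*(e^{-\nu\ell/3})$. Define $T_i$ on $H^1(\R^N)$ by $\langle T_iv,v'\rangle=\int f'(U_i)vv'$, and let $\Pi_i$ be the orthogonal projection onto the span of the $Z_{ik}$. Then
\[
S_i:=T_i-\Pi_i=T_i(I-\Pi_i)=(I-\Pi_i)T_i
\]
is compact, and $\|(I-S_i)^{-1}\|\leq C$ by (H3).

Since $|f'(U_i)|\leq Ce^{-\nu|\cdot-x_i|}$ and $\nu<1$, the weighted energy estimate for $-\Delta+1$ gives $\|e^{\nu|\cdot-x_i|}T_iv\|\leq C\|v\|$. So, up to a small operator, $T_i$ takes its values in $H_0^1(B_{\ell/3}(x_i))$. These balls are disjoint and lie in $\Omega$. Hence $QT_i$ is small, and so are $T_iT_j$, $S_iS_j$ and $\Pi_iT_j$ for $i\neq j$. The selfadjoint operator $S:=I-\sum_iS_i$ satisfies
\[
S\Bigl(I+\sum_jS_j(I-S_j)^{-1}\Bigr)=I-\sum_{i\neq j}S_iS_j(I-S_j)^{-1}.
\]
Thus $S$ is invertible and $\|S^{-1}\|\lesssim1$.

For a unit vector $v\in H_X$ we have $Sv=v-\sum_iT_iv$, and $QSv$ and all $\Pi_iSv$ are small. By \eqref{eq:f} and \eqref{eq:e2}, $f'(V)-\sum_if'(U_i)$ is small in $L^\infty$. Therefore $L_Xv-Sv$ is small, and $1\lesssim\|L_Xv\|$.
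\end{proof}

\begin{proposition}\label{prop:red}
There is a $C^1$ map $X\mapsto w\in H_X$ on $\cU$, with $\|w\|\lesssim\eps^{1+\nu/2}$, such that $\cJ(X):=J(V+w)$ satisfies
\[
\cJ=J(V)+O^*(\eps^{2+\nu/2})\qquad\text{in }C^1(\cU).
\]
If $X$ is a critical point of $\cJ$, then $V+w$ solves \eqref{eq:P}.
\end{proposition}

\begin{proof}
By (H1) and the Sobolev inequality, $\|J''(V+w)-J''(V)\|\leq C\|w\|^\nu$ for $\|w\|\leq1$. By \eqref{eq:grad}, Lemma~\ref{lem:inv} and the contraction principle, there is a unique $w\in H_X$ with $\|w\|\leq\eps$ such that $J'(V+w)$ vanishes on $H_X$. It satisfies the stated bound, and it is of class $C^1$ in $X$ by the implicit function theorem. The $C^0$ estimate for $\cJ$ follows from Taylor's formula.

Write $m=(i,k)$ and $\partial_m=\partial/\partial x_{i,k}$. On $H_0^1(\Omega)$ we have $J'(V+w)=\sum_mc_m\langle PZ_m,\cdot\rangle$, where $c_m=O^*(\eps^{1+\nu/2})$. Differentiating $\langle Z_{m'},w\rangle=0$, we find
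\[
\partial_m\cJ=\sum_{m'}c_{m'}\bigl(\langle PZ_{m'},PZ_m\rangle-\langle\partial_mZ_{m'},w\rangle\bigr).
\]
The matrix in this formula is invertible, so all $c_m$ vanish at a critical point. The formula also shows that $\partial_m\cJ=J'(V+w)PZ_m+O^*(\eps^{2+\nu})$. Now
\[
J'(V+w)PZ_m=\partial_m(J(V))+J''(V)[PZ_m,w]-\int\mathcal Q\,PZ_m,
\]
with $\mathcal Q:=f(V+w)-f(V)-f'(V)w$. The second term is $O^*(\eps\|w\|)$ by \eqref{eq:grad}.

For the third term, \eqref{eq:f} and (H1) give
\[
|\mathcal Q|\,|V|\leq C(w^2+|w|^{p_2+1}),\qquad|\mathcal Q|\leq C(|w|+|w|^{p_2}).
\]
By \eqref{eq:decay}, \eqref{eq:e1} and \eqref{eq:e2}, $|PZ_m|\leq C|V|+\zeta$ for a function $\zeta$ which is $O^*(\eps)$ in $L^2$ and in $L^{p_2+1}$. So the integral is $O^*(\|w\|^2+\eps\|w\|)$, which completes the proof.
\end{proof}

\subsection{A critical point for each pattern}

\begin{proposition}\label{prop:crit}
Let $A$ be large and $K\geq K_0(A)$. If $\Omega$ satisfies \eqref{eq:thick} and contains a ball of radius $4K\ell$, then for every pattern $\cJ$ has a critical point within distance $1$ of $\cZ$.
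\end{proposition}

\begin{proof}
Put
\[
\eta:=e^{-\nu\ell/80},\qquad\rho:=\eta^{3/2},\qquad d_0:=\bigl(\tfrac12+\tfrac\nu{80}\bigr)\ell\leq0.51\ell.
\]
By \eqref{eq:sep}, the set $\mathcal R:=\{X\mid\dist(X,\cZ)\leq\rho,\ d(X)\geq d_0\}$ is a compact subset of $\cU$. With $W_0$ the value of $W$ on $\cZ$, define
\[
\Phi:=e^\ell(\cJ-E-W_0),\qquad\widehat W:=e^\ell(W-W_0),\qquad\Psi:=\tfrac12e^\ell\|\phi\|^2.
\]
Propositions~\ref{prop:exp} and \ref{prop:red}, Lemma~\ref{lem:inter} and \eqref{eq:sep} show that $\Phi-\widehat W-\Psi$ and its gradient are $O^*(e^{-\nu\ell/4})$ on $\mathcal R$. So both are bounded by $\eta^4$.

By Proposition~\ref{prop:nondeg}, \eqref{eq:e1} and Lemma~\ref{lem:wall}, there is $B=K^C$ with the following properties.
\begin{itemize}
\item The second and third derivatives of $\widehat W$ are bounded by $B$ within distance $1$ of $\cZ$.
\item For $Y\in\cZ$, the nonzero eigenvalues of $D^2\widehat W(Y)$ have modulus at least $1/B$.
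\item On $\mathcal R$ we have $|\nabla\Psi|\leq B\eta^2$, and $\Psi\geq\eta^2/B$ where $d(X)=d_0$.
\end{itemize}
We take $A$ so large that $\eta\leq B^{-20}$.

Each $X\in\mathcal R$ has a unique nearest point $Y\in\cZ$. Indeed, let $v:=X-Y$, which is normal to $\cZ$, and suppose that $Y+\xi$ is also a nearest point. Both are critical points of $\widehat W$, so $|D^2\widehat W(Y)\xi|\leq B|\xi|^2$, and the normal component of $\xi$ has length at most $B^2|\xi|^2$. Then $|\xi|^2=2v\cdot\xi\leq2\rho B^2|\xi|^2$, whence $\xi=0$. In particular $Y$ depends continuously on $X$.

Write $v=v^++v^-$ according to the positive and negative spectral subspaces $N_Y^\pm$ of $D^2\widehat W(Y)$, which vary continuously with $Y$. By Taylor's formula,
\begin{gather*}
|\widehat W(X)|\leq B|v|^2,\qquad|\nabla\widehat W(X)|\geq|v|/B-B|v|^2,\\
\pm\widehat W(X)\geq|v|^2/(4B)\quad\text{if }v\in N_Y^\pm.
\end{gather*}
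Consequently, on $\mathcal R$,
\begin{align}
\Phi&\geq-\eta^4&&\text{if }v^-=0,\label{eq:a}\\
\Phi&\geq\eta^2/B-B\eta^3-\eta^4>2\eta^4&&\text{if }d(X)=d_0,\label{eq:b}\\
|\nabla\Phi|&\geq\rho/(4B)&&\text{if }|v|\geq\rho/2.\label{eq:c}
\end{align}

Let $Y_0\in\cZ$ be a wheel concentric with the given ball, and let
\[
\mathcal D:=\{Y_0+v\mid v\in N_{Y_0}^-,\ |v|\leq\rho/2\}.
\]
On $\mathcal D$ we have $d(X)\geq\ell$, so $\Psi\leq\eta^4$ by \eqref{eq:e1}. Hence $\Phi\leq2\eta^4$ on $\mathcal D$, and $\Phi<-3\eta^4$ on its boundary sphere $\partial\mathcal D$.

Suppose that $\Phi$ has no critical point in $\mathcal R$. Then there is a smooth vector field $\Xi$ near $\mathcal R$ with $\nabla\Phi\cdot\Xi\leq-1$ and $|\Xi|\,|\nabla\Phi|\leq2$. Take a Lipschitz function $\psi\colon\R\to[0,1]$ which vanishes below $-3\eta^4$ and equals $1$ above $-2\eta^4$, and move $\mathcal D$ by the flow of $\psi(\Phi)\Xi$.

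Along each trajectory $\Phi$ decreases at a rate of at least $\frac12|\nabla\Phi|\,|\dot X|$, and by at most $5\eta^4$ in total. By \eqref{eq:b}, no trajectory reaches $d(X)=d_0$. By \eqref{eq:c}, none reaches $|v|=\rho$, since this would lower $\Phi$ by at least $\rho^2/(16B)>5\eta^4$. So all trajectories stay in $\mathcal R$. The sphere $\partial\mathcal D$ does not move, and at time $T:=4\eta^4$ the image of $\mathcal D$ lies in $\{\Phi\leq-2\eta^4\}$.

The pull-back of the bundle $N^-$ to the contractible space $\mathcal D\times[0,T]$ is trivial, and $v^-$ is a section of it. By \eqref{eq:a}, this section has no zero on $\partial\mathcal D\times[0,T]$ or on $\mathcal D\times\{T\}$. On $\mathcal D\times\{0\}$ it is the map $Y_0+v\mapsto v$, which has degree $\pm1$. This contradicts the homotopy invariance of the degree.
\end{proof}

\subsection{The proof of Theorems \ref{thm:main} and \ref{thm:plane}}

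\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $A$ as above, and let $K$ be the largest integer with $4AK\log K\leq R$. Then $K\geq cR/\log R$. Propositions~\ref{prop:red} and \ref{prop:crit} give a solution $u=V+w$ for each pattern, with $\|u-\overline U\|\lesssim\eps$. This proves \eqref{eq:form} and shows that $u$ changes sign. The $H^1$ norms of $u$ on unit balls are uniformly bounded, and $-\Delta|u|\leq|f(u)|$ weakly in $\R^N$. Since $f$ is subcritical, local estimates for subsolutions \cite[Chapter~8]{GT} give a uniform bound $|u|\leq M$.

Let $4\delta$ be the smaller of the minima of $|U^+|$ and $|U^-|$ on $\overline{B_1(0)}$. Suppose that two of our solutions, with placements $X$ and $X'$, differ by less than $\delta$ in $L^\infty$. If one of them has been composed with an isometry, we move its placement accordingly. By \eqref{eq:form}, the mean over $B_1(x_i)$ of the sum of the bumps at $X'$ has sign $\sigma_i$ and modulus at least $2\delta$. So exactly one point of $X'$ lies within a bounded distance of $x_i$, and it has the sign $\sigma_i$. The same holds with $X$ and $X'$ interchanged.

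By \eqref{eq:sep}, this correspondence is an isomorphism of signed graphs. The outer ring consists of the links which join two positive vertices, and its nodes are its vertices of degree three. So the isomorphism acts on these nodes by an element of the dihedral group of order $2K$, and it preserves the order of the cells in corresponding spokes. Hence patterns in different orbits of this group give solutions at distance at least $\delta$.

Since $m_p-2\geq m_d$, each spoke can be ordered in $\binom{m_p-2+m_d}{m_d}\geq2^{m_d}$ ways. The number of orbits is therefore at least
\[
\frac{2^{K\lfloor K/4\rfloor}}{2K}\geq e^{K^2/8}
\]
for large $K$. This proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
The lower bound follows from Theorem~\ref{thm:main}. The domains $RD$, $R\geq1$, satisfy a uniform exterior cone condition. So the solutions with $|u|\leq M$ are H\"older continuous on $\R^2$, uniformly in $R$ \cite[Section~8.10]{GT}. Choose a square grid, with mesh independent of $R$, such that each of them oscillates by at most $\delta/4$ on every square. At the $O(R^2)$ grid points in $RD$, round the values of a solution down to multiples of $\delta/4$. Two solutions with the same rounded values differ by less than $\delta$. Hence $\mathcal N_{M,\delta}(RD)\leq(8M/\delta+2)^{CR^2}$.
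\end{proof}

\begin{thebibliography}{99}

\bibitem{ACP} N. Ackermann, M. Clapp and F. Pacella, \emph{Alternating sign multibump solutions of nonlinear elliptic equations in expanding tubular domains}, Comm. Partial Differential Equations \textbf{38} (2013).

\bibitem{AR} A. Ambrosetti and P. H. Rabinowitz, \emph{Dual variational methods in critical point theory and applications}, J. Funct. Anal. \textbf{14} (1973).

\bibitem{AMPW} W. Ao, M. Musso, F. Pacard and J. Wei, \emph{Solutions without any symmetry for semilinear elliptic problems}, J. Funct. Anal. \textbf{270} (2016).

\bibitem{BCDT} D. Bartolucci, P. Cosentino, R. Dutta and P.-D. Thizy, \emph{Uniqueness of positive solutions of the planar Lane--Emden equation on bounded convex domains}, arXiv:2612.01713.

\bibitem{BCW} T. Bartsch, M. Clapp and T. Weth, \emph{Configuration spaces, transfer, and 2-nodal solutions of a semiclassical nonlinear Schr\"odinger equation}, Math. Ann. \textbf{338} (2007).

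\bibitem{BW} T. Bartsch and T. Weth, \emph{Three nodal solutions of singularly perturbed elliptic equations on domains without topology}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{22} (2005).

\bibitem{CLPZZ} H.-G. Chen, P. Luo, S. Peng, F. Zhong and Y. Zhou, \emph{Uniqueness of positive solutions of the Lane--Emden equation in smooth convex planar domains}, arXiv:2611.39692.

\bibitem{DP1} T. D'Aprile and A. Pistoia, \emph{Nodal solutions for some singularly perturbed Dirichlet problems}, Trans. Amer. Math. Soc. \textbf{363} (2011).

\bibitem{DP2} T. D'Aprile and A. Pistoia, \emph{Solutions with multiple alternate sign peaks along a boundary geodesic to a semilinear Dirichlet problem}, Commun. Contemp. Math. \textbf{16} (2014).

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{K} M. K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. \textbf{105} (1989).

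\bibitem{LL} C. Li and S. Li, \emph{A proof for the conjecture on superlinear problems with Ambrosetti--Rabinowitz condition}, arXiv:2601.14825.

\bibitem{LNW} F.-H. Lin, W.-M. Ni and J. Wei, \emph{On the number of interior peak solutions for a singularly perturbed Neumann problem}, Comm. Pure Appl. Math. \textbf{60} (2007).

\bibitem{MP} R. Molle and D. Passaseo, \emph{Infinitely many solutions for elliptic equations with non-symmetric nonlinearities}, arXiv:2112.02298.

\bibitem{MPW} M. Musso, F. Pacard and J. Wei, \emph{Finite-energy sign-changing solutions with dihedral symmetry for the stationary nonlinear Schr\"odinger equation}, J. Eur. Math. Soc. \textbf{14} (2012).

\end{thebibliography}
\end{document}
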